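\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{Sharp Besov--Lorentz and $L^p$ endpoint bounds\\
for half-wave maximal operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d\ge2$ we find all $1<p,q<\infty$ and $s\in\R$ for which
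\[
 \Bigl\|\sup_{t\in\R}|e^{it\sqrt{-\Delta}}f|\Bigr\|_{L^q(\R^d)}
 \le C\norm{(-\Delta)^{s/2}f}_{L^p(\R^d)}.
\]
On the critical segment we also find the exact Besov and Lorentz indices. In
particular, $\dot H^{d/(d+1)}$ is mapped into $L^{2(d+1)/(d-1),2}$, even if the
supremum runs over all radial multipliers bounded by one. For the supremum over
$0<t<1$ we determine the exact regularity for all $1<p<q<\infty$ in the plane.
For $d\ge3$ we do so when $p\le2$ or $q>2(d+1)/(d-1)$, and we derive the other
cases from the local smoothing conjecture with $\eps$-loss.
\end{abstract}

\section{Introduction}
\subsection{Background and main results}
Throughout, $d\ge2$ and $U(t)=e^{it|D|}$, where $|D|=\sqrt{-\Delta}$. For an
interval $I$ and a Schwartz function $f$, put
\[
 \M_If(x)=\sup_{t\in I}|U(t)f(x)|.
\]
Our theorems are stated as inequalities for Schwartz functions. We write
\[
 q_d=\frac{2(d+1)}{d-1},\qquad s_d=\frac d{d+1},\qquad
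 p_*=\frac{2d}{d-1},\qquad p_*'=\frac{2d}{d+1}.
\]

The $H^s\to L^q$ bounds for these operators were found by Rogers and
Villarroya~\cite{RV}, apart from the endpoints. After work of Beceanu and
Goldberg~\cite{BG} in $\R^3$, Cho, Lee, and Li~\cite{CLL} obtained the endpoints
for $2<q<\infty$, $q\ne q_d$. For $q>q_d$ they also placed the maximal function
in the Lorentz space $L^{q,2}$. The last case,
\begin{equation}\label{eq:known}
 \norm{\M_\R f}_{L^{q_d}}\le C\norm f_{\dot H^{s_d}},
\end{equation}
was proved by An, Li, and Wang~\cite{ALW} and by Lee and Zhao~\cite{LZ}.

We show that \eqref{eq:known} is one end of a segment of critical estimates, and
we find the best form of each of them. Set
\[
 \sigma=\frac dp-\frac dq,\qquad
 \alpha=(d-1)\Bigl(\frac12-\frac1p\Bigr),\qquad
 \kappa=\frac{d+1}{2q}-\frac{d-1}{2p},\qquad
 \beta=\frac dq-\frac{d-1}2 .
\]
These exponents come from scaling and from the focusing, Knapp, and spreading
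examples; compare~\cite{SS}. We also consider
\[
 \mathcal Wf(x)=\sup_{\norm m_\infty\le1}|m(|D|)f(x)|,\qquad
 \mathcal Vf(x)=\sup_{n,\ t_0<\dots<t_n}
 \Bigl(\sum_{i=1}^n|U(t_i)f(x)-U(t_{i-1})f(x)|^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{thm:critical}
Let $p_*'<p\le2$, $q=\frac{d+1}{d-1}p$, and $1\le\rho,r\le\infty$. Then
\begin{equation}\label{eq:critical}
 \norm{\M_\R f}_{L^{q,r}}\le C\norm f_{\dot B^\sigma_{p,\rho}}
\end{equation}
holds if and only if $\rho\le q$ and $r\ge\max\{p,\rho\}$. For $p=2$ and these
$\rho,r$, the estimate also holds with $\mathcal W$ or $\mathcal V$ in place of
$\M_\R$.
\end{theorem}

The case $p=\rho=r=2$ strengthens \eqref{eq:known} to
\[
 \norm{\mathcal Wf}_{L^{q_d,2}}+\norm{\mathcal Vf}_{L^{q_d,2}}
 \le C\norm f_{\dot H^{s_d}},
\]
and the index $2$ cannot be lowered. We note that \eqref{eq:critical} with
$p=2$, $r=q_d$, and an integer $\rho\le q_d$ is implicit
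in~\cite[Lemma~2.3]{LZ}.

\begin{theorem}\label{thm:global}
Let $1<p,q<\infty$ and $s\in\R$. Then
$\norm{\M_\R f}_{L^q}\le C\norm{|D|^sf}_{L^p}$ holds if and only if
\[
 s=\sigma,\qquad p\le2,\qquad q>\frac{2d}{d-1},\qquad q\ge\frac{d+1}{d-1}\,p .
\]
\end{theorem}

On bounded time intervals, exponents $p>2$ occur as well. Let
$\A=\{1/2\le|\xi|\le2\}$ and $X_R=\R^d\times[-R,R]$. We say that $\LS(p)$ holds
if, for every $\eps>0$,
\[
 \norm{U(t)f}_{L^p(X_R)}\le C_\eps R^{\alpha+\eps}\norm f_{L^p}
 \qquad(R\ge1,\ \supp\widehat f\subset\A).
\]
Up to scaling, $\LS(p_*)$ is Sogge's local smoothing conjecture. Guth, Wang, and
Zhang~\cite{GWZ} proved it for $d=2$. Bourgain and Demeter~\cite{BD} proved
$\LS(p)$ for $p\ge q_d$ and all $d$. OpenAI has announced a proof of the
conjecture in all dimensions; see~\cite{Ro,Wa}. We do not rely on this
announcement.

\begin{theorem}\label{thm:local}
Let $1<p<q<\infty$ and $s\in\R$. If $d\ge3$ and $2<p<q\le q_d$, assume
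$\LS(p_*)$. Then
\begin{equation}\label{eq:local}
 \norm{\M_{(0,1)}f}_{L^q}\le C\norm{(1-\Delta)^{s/2}f}_{L^p}
\end{equation}
holds if and only if $s\ge\sigma+\max\{0,\alpha,\kappa\}$ and $s>\sigma+\beta$.
\end{theorem}

The endpoint problem for $L^p$ data is raised in the introduction
of~\cite{CLL}, where it is tied to local smoothing with optimal regularity.
Theorem~\ref{thm:local} shows that for $p<q$ the version with $\eps$-loss is
enough. We make no claim about $p=q$.

The proofs rest on two propositions. Define
\[
 E_\lambda f(x)=\frac{\lambda^{d-1}}{(2\pi)^d}\int_{S^{d-1}}
 e^{i\lambda x\cdot\omega}\widehat f(\lambda\omega)\dd\omega,\qquad
 G_jf(x)=\Bigl(2^j\int_{2^{j-2}}^{2^{j+2}}|E_\lambda f(x)|^2\dd\lambda\Bigr)^{1/2}.
\]

\begin{proposition}\label{prop:product}
Let $0<\delta<1/12$ if $d=2$, and $0<\delta<1/(d+1)$ if $d\ge3$. For $j,k\in\Z$,
\[
 \norm{G_jf\,G_kg}_{L^{q_d/2}}
 \le C2^{-\delta|j-k|}2^{(j+k)s_d}\norm f_{L^2}\norm g_{L^2}.
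\]
\end{proposition}

\begin{proposition}\label{prop:smoothing}
Let $2<p<q<\infty$, and suppose that $q>q_d$ or that $\LS(p_*)$ holds. Then
\[
 \norm{U(t)f}_{L^q(X_R)}\le CR^{\max\{\alpha,\kappa\}}\norm f_{L^p}
 \qquad(R\ge1,\ \supp\widehat f\subset\A).
\]
\end{proposition}

The idea of summing frequencies through a product estimate with decay comes
from~\cite{ALW,LZ}. Those papers evaluate both waves at the same time,
and~\cite{LZ} obtains the same range of $\delta$ from bilinear restriction
and, in the plane, decoupling. Proposition~\ref{prop:product} bounds a larger
quantity. It follows from linear Strichartz estimates in which a \emph{spatial}
coordinate serves as time. To reach $L^{q_d,2}$ we add an orthogonality argument
between level sets, modeled on the off-diagonal $TT^*$ arguments
of~\cite{KT,BS}.

Proposition~\ref{prop:smoothing} was known in a smaller range; see
\cite{Lee}, \cite[Proposition~2.1]{CLL}, and the related work~\cite{BSa}. In the
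plane, \cite{CLL} covers the part $q>14/3$ of the line $\alpha=\kappa$, and we
continue down to $q>4$. The spherical maximal theorem of~\cite{LZ} concerns a
point of this line. Our proof adapts Tao's $\eps$-removal by sparse
balls~\cite{Tao} to $L^p$ data, and then follows Lee's bilinear
scheme~\cite{Lee}. The new step replaces a wave that has traveled for time $R$,
near each sparse ball, by one that has traveled for a much shorter time $L^2$.
The new data have total size $(R/L^2)^\alpha\norm f_p$, so the loss becomes
$L^{2\eps}$ instead of $R^\eps$.

\subsection{Organization of the Paper}
Quoted results and summation lemmas are collected in Section~\ref{sec:prelim}.
Proposition~\ref{prop:product} is proved in Section~\ref{sec:product}.
Section~\ref{sec:annulus} treats a single annulus and contains the proof of
Proposition~\ref{prop:smoothing}. The conditions in the theorems are shown to be
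sufficient in Section~\ref{sec:sum} and necessary in Appendix~\ref{app:sharp}.

\subsection{AI usage}
The arguments and the text were produced by an AI system. They have not been
checked by a human referee.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and function spaces}
Let $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ and
$x=(x_1,x')\in\R\times\R^{d-1}$. Let $P_j$ be smooth Littlewood--Paley
projections to $2^j\A$ with $\sum_jP_j=1$. With $F^*$ the decreasing
rearrangement of $|F|$, we use
\[
 \norm f_{\dot B^s_{p,\rho}}=\bigl\|(2^{js}\norm{P_jf}_p)_{j\in\Z}\bigr\|_{\ell^\rho},
 \qquad
 \norm F_{L^{q,r}}\sim\bigl\|(2^{v/q}F^*(2^v))_{v\in\Z}\bigr\|_{\ell^r}.
\]
For $1<p<\infty$, Littlewood--Paley theory gives
\begin{equation}\label{eq:LP}
 \norm f_{\dot B^s_{p,\max\{p,2\}}}\lesssim\norm{|D|^sf}_p
 \lesssim\norm f_{\dot B^s_{p,\min\{p,2\}}}.
\end{equation}

Fix $0\le\psi\in C_c^\infty((1/4,4))$ with $\psi=1$ on $[1/2,2]$, and set
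\[
 S_jf(x,t)=U(t)\psi(2^{-j}|D|)f(x),\qquad
 M_j^Rf=\sup_{|t|\le R}|S_jf|,\qquad M_jf=\sup_{t\in\R}|S_jf|.
\]
By scaling,
\begin{equation}\label{eq:scale}
 \norm{M_j^R}_{p\to q}=2^{j\sigma}\norm{M_0^{2^jR}}_{p\to q},\qquad
 \norm{M_j}_{p\to q}=2^{j\sigma}\norm{M_0}_{p\to q}.
\end{equation}
For Schwartz $f$ the series $U(t)f=\sum_jS_jP_jf$ converges absolutely, so
$\M_\R f\le\sum_jM_jP_jf$. By monotone convergence it is enough to bound finite
sums of this kind. Scaling and a finite decomposition also allow us to replace
$\A$ by any fixed annulus in $\LS(p)$.

When we interpolate, each supremum is first linearized by a measurable choice of
time, and each Hilbert space norm by a measurable choice of unit vector. The
interpolation theorems we use are in~\cite{BL}.

\subsection{Classical estimates}
By stationary phase, the kernel $K_t$ of $U(t)\psi(|D|)$ satisfies
\begin{equation}\label{eq:kernel}
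 |K_t(x)|\le C_n(1+|t|)^{-(d-1)/2}\bigl(1+\bigl||x|-|t|\bigr|\bigr)^{-n}
 \qquad(n\ge0).
\end{equation}
Write $\mathcal Eh(x)=\int_{S^{d-1}}e^{ix\cdot\omega}h(\omega)\dd\omega$.

\begin{lemma}\label{lem:mixed}
Let $2<a,b<\infty$ and $\frac2a+\frac{d-1}b=\frac{d-1}2$. If $h$ is supported in
$\{|\omega_1|\ge1/2\}$, then
$\norm{\mathcal Eh}_{L^a_{x_1}L^b_{x'}}\lesssim\norm h_{L^2(S^{d-1})}$.
\end{lemma}
\begin{proof}
Each of the two caps is a graph over $\omega'$. Its contribution has the form
$e^{\pm ix_1\sqrt{1-|D'|^2}}\chi(D')g$, with a fixed
$\chi\in C_c^\infty(\{|\omega'|<1\})$ and $\norm g_2\lesssim\norm h_2$. This
evolution in $x_1$ is bounded on $L^2(\R^{d-1})$ and has dispersive decay of
order $(d-1)/2$. Now apply \cite[Theorem~1.2]{KT}.
\end{proof}

\begin{lemma}[\cite{Gu,BS}]\label{lem:offdiag}
Let $\frac1a=\frac1{q_d'}+\eta$ and $\frac1b=\frac1{q_d}+\eta$, where
$|\eta|<\frac1{p_*}-\frac1{q_d}$. Then
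$\norm{f*\mathcal E1}_b\lesssim\norm f_a$.
\end{lemma}

The next lemma is Wolff's bilinear theorem~\cite{Wo} after Lorentz rescaling;
see \cite[Section~2.1]{CLL} or \cite[Lemma~3.1]{LZ}. Large $q$ follow by
interpolation with the trivial case $q=\infty$.

\begin{lemma}\label{lem:wolff}
Let $q>2(d+3)/(d+1)$. If $\widehat f$ and $\widehat g$ are supported in cones of
aperture $O(\theta)$ whose angular distance is comparable to $\theta$, then
\[
 \norm{S_0f\,S_0g}_{L^{q/2}(\R^{d+1})}
 \lesssim\theta^{d-1-2(d+1)/q}\norm f_2\norm g_2 .
\]
\end{lemma}

\subsection{Two summation lemmas}
The first lemma is a form of \cite[Lemma~2.3]{LZ} with fractional powers. This
device is familiar from refined Sobolev and Strichartz inequalities~\cite{KV}.
The second lemma is Bourgain's summation argument~\cite{Bo}.

\begin{lemma}\label{lem:sum}
Let $2\le q<\infty$, $\delta>0$, and $F_j\ge0$. If
$\norm{F_jF_k}_{q/2}\le2^{-\delta|j-k|}a_ja_k$ for all $j,k$, then
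$\norm{\sum_jF_j}_q\lesssim\norm a_{\ell^q}$.
\end{lemma}
\begin{proof}
Fix an integer $n\ge q$. Then $(\sum F_j)^q\le(\sum F_j^{q/n})^n$. Expand the
right side, order the indices, and apply H\"older's inequality with the two
extreme factors kept together. Since $\norm{F_j}_q\le a_j$, we get
\[
 \Bigl\|\sum_jF_j\Bigr\|_q^q\le n!\sum_{j_1\le\dots\le j_n}
 2^{-\delta q(j_n-j_1)/n}\prod_{i=1}^na_{j_i}^{q/n}.
\]
The product is at most $\sum_ia_{j_i}^q$. With one index fixed, the sum of the
exponential factor over the other indices is $O(1)$.
\end{proof}

\begin{lemma}\label{lem:bourgain}
Let $1\le q_0<q<q_1<\infty$, $c\ne0$, and $F_k\ge0$. If
$\norm{F_k}_{q_i}\le A2^{kc(1/q_i-1/q)}$ for $i=0,1$, then
$\norm{\sum_kF_k}_{L^{q,\infty}}\lesssim A$.
\end{lemma}
\begin{proof}
We may take $A=1$ and $c>0$. Given $\lambda>0$, choose $n\in\Z$ with
$2^{nc}\sim\lambda^{-q}$. Use Chebyshev's inequality in $L^{q_0}$ for
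$\sum_{k\le n}F_k$ and in $L^{q_1}$ for $\sum_{k>n}F_k$. Each sum exceeds
$\lambda$ on a set of measure $O(\lambda^{-q})$.
\end{proof}

\subsection{Rescaled sectors}
Let $\R^d_+=\{\xi_1>0\}$. For $0<\theta\le1$ and $\xi\in\R^d_+$, set
\[
 \phi_\theta(\xi)=\frac{|(\xi_1,\theta\xi')|-\xi_1}{\theta^2}
 =\frac{|\xi'|^2}{\xi_1+\sqrt{\xi_1^2+\theta^2|\xi'|^2}},
 \qquad V_\theta(t)=e^{it\phi_\theta(D)}.
\]
If $\supp\widehat g\subset\R^d_+$ and $g^\theta(x)=g(x_1,\theta x')$, then
\begin{equation}\label{eq:rescale}
 U(t)g^\theta(x)=[V_\theta(\theta^2t)g](x_1+t,\theta x').
\end{equation}
The phase $\phi_\theta$ is homogeneous of degree one and smooth in
$(\theta^2,\xi)\in[0,1]\times\R^d_+$. Its Hessian in $\xi'$ is positive definite
on that set. The following bounds are therefore uniform in $\theta$.

Let $a\in C_c^\infty(\R^d_+)$. Stationary phase in $\xi'$ and integration by
parts show that the kernel $k_t$ of $V_\theta(t)a(D)$ obeys
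\begin{equation}\label{eq:decay}
 |k_t(x)|\lesssim(1+|x|+|t|)^{-1/2},\qquad
 |k_t(x)|\lesssim\Bigl(1+\frac{|x|}{1+|t|}\Bigr)^{-d-2}.
\end{equation}

We also need the sector decomposition of~\cite{SSS}. Fix
$\zeta\in C_c^\infty(\R^{d-1})$ whose integer translates sum to one. For $L\ge1$
and $\nu\in\Z^{d-1}$, put
\[
 a_{L,\nu}(\xi)=a(\xi)\zeta(L\xi'/\xi_1-\nu),\qquad
 w_{L,\nu}=\nabla\phi_\theta(1,\nu/L).
\]
Only $|\nu|\lesssim L$ occur, and for such indices
$|w_{L,\nu}-w_{L,\mu}|\sim|\nu-\mu|/L$. The kernel $k_t^{L,\nu}$ of
$V_\theta(t)a_{L,\nu}(D)$ satisfies
\begin{equation}\label{eq:plate}
 \int|k_t^{L,\nu}(x)|\Bigl(1+\frac{|x+tw_{L,\nu}|}L\Bigr)^{d+1}\dd x\lesssim1
 \qquad(|t|\le L^2).
\end{equation}
To see this, substitute $\xi=\eta_1(1,\nu/L)+(0,\eta'/L)$. Both $a_{L,\nu}$ and
$t(\phi_\theta(\xi)-w_{L,\nu}\cdot\xi)$ then have bounded derivatives in $\eta$.
With $y=x+tw_{L,\nu}$, the kernel is thus at most
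$C_nL^{1-d}(1+|y\cdot(1,\nu/L)|+|y'|/L)^{-n}$, which gives \eqref{eq:plate}.

Taking $L=\sqrt R$ shows that $V_\theta(t)a(D)$ has norm $O(R^{(d-1)/2})$ on
$L^\infty$ for $|t|\le R$, $R\ge1$. Interpolation with the $L^2\to L^\infty$
bound yields
\begin{equation}\label{eq:sup}
 \norm{V_\theta(t)a(D)f}_{L^\infty(X_R)}\lesssim R^\alpha\norm f_p\qquad(p\ge2).
\end{equation}

\section{A product estimate for radial square functions}\label{sec:product}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let $j\ge k$. After a finite decomposition, $\widehat f$ and $\widehat g$ are
supported in cones of small aperture around unit vectors $\omega$ and
$\widetilde\omega$. Choose the sign so that
$\pm\omega\cdot\widetilde\omega\ge0$, and rotate $\omega\pm\widetilde\omega$ to
the first axis. Then $|\omega_1|,|\widetilde\omega_1|\ge1/\sqrt2$, so both cones
lie in $\{|\xi_1|\ge|\xi|/2\}$.

For $(a,b)$ as in Lemma~\ref{lem:mixed}, Minkowski's inequality and polar
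coordinates give
\[
 \norm{G_0f}_{L^a_{x_1}L^b_{x'}}^2
 \le\int_{1/4}^4\norm{E_\lambda f}_{L^a_{x_1}L^b_{x'}}^2\dd\lambda
 \lesssim\norm f_2^2 .
\]
We have $G_j[f(2^j\cdot)]=(G_0f)(2^j\cdot)$ and
$\frac d2-\frac1a-\frac{d-1}b=\frac12+\frac1a$. Hence
\[
 \norm{G_jf}_{L^a_{x_1}L^b_{x'}}\lesssim2^{j(1/2+1/a)}\norm f_2,
\]
and likewise for $g$. Choose
\[
 \frac1{a_\pm}=\frac1{q_d}\pm\delta,\qquad
 \frac1{b_\pm}=\frac1{q_d}\mp\frac{2\delta}{d-1}.
\]
The restriction on $\delta$ makes both pairs admissible in
Lemma~\ref{lem:mixed}. Apply H\"older's inequality with $(a_-,b_-)$ for $G_jf$
and $(a_+,b_+)$ for $G_kg$. Since $\frac12+\frac1{q_d}=s_d$, the resulting
coefficient is $2^{j(s_d-\delta)}2^{k(s_d+\delta)}$.
\end{proof}

\begin{lemma}\label{lem:dominate}
We have $M_jf\lesssim G_jf$ and
$\mathcal Wf+\mathcal Vf\lesssim\sum_jG_jP_jf$ pointwise.
\end{lemma}
\begin{proof}
The bounds for $M_j$ and $\mathcal W$ follow from
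$m(|D|)f=\int_0^\infty m(\lambda)E_\lambda f\dd\lambda$ and the Cauchy--Schwarz
inequality. For real $y,z$ one has $|y-z|^2\le2\bigl|y|y|-z|z|\bigr|$.
Consequently, for a smooth real function $F$,
\[
 \sum_i|F(t_i)-F(t_{i-1})|^2\le4\int|FF'|\le4\norm F_2\norm{F'}_2.
\]
Apply this to the real and imaginary parts of $t\mapsto U(t)P_jf(x)$.
Plancherel's theorem in $t$ gives $\mathcal VP_jf\lesssim G_jP_jf$, and we sum
in $j$.
\end{proof}

\section{Estimates on a single annulus}\label{sec:annulus}
\subsection{The range \texorpdfstring{$p\le2$}{p <= 2}}

\begin{proposition}\label{prop:small}
Let $1<p\le2$, $p<q<\infty$, and $R\ge1$.
\begin{enumerate}
\item[(i)] If $\kappa\le0$ and $\beta<0$, then $\norm{M_0}_{p\to q}<\infty$.
\item[(ii)] If $\kappa>\max\{0,\beta\}$, then
 $\norm{M_0^R}_{p\to q}\lesssim R^\kappa$.
\item[(iii)] If $\beta\ge\max\{0,\kappa\}$, then
 $\norm{M_0^R}_{p\to q}\lesssim R^\beta\log(2R)$.
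\end{enumerate}
\end{proposition}
\begin{proof}
Let $F_0=M_0^1f$ and $F_k=\sup_{2^{k-1}\le|t|\le2^k}|S_0f|$ for $k\ge1$. We have
$\norm{F_k}_q\lesssim2^{ke}\norm f_p$ in the following cases:
\[
 \begin{array}{c|cccc}
 (1/p,1/q)&(1/2,1/q_d)&(1/2,1/2)&(1,0)&(1,1)\\ \hline
 e&0&1/2&-(d-1)/2&(d+1)/2
 \end{array}
\]
The first comes from Proposition~\ref{prop:product} and
Lemma~\ref{lem:dominate}. The second follows from Plancherel's theorem and the
Sobolev inequality in $t$. The last two follow from \eqref{eq:kernel}.

At the first three points $e=\kappa$, and at the last three $e=\beta$. By
interpolation, these exponents are valid on the two triangles so spanned. Since
$\kappa-\beta=\frac{d-1}2(1-\frac1p-\frac1q)$, the points in (ii) lie in the
first triangle and those in (iii) lie in the second. Summing over
$2^k\lesssim R$ proves (ii) and (iii).

If $\kappa=0$ and $p_*'<p<2$, the point is interior to the first triangle.
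Varying $q$ and using Lemma~\ref{lem:bourgain} with $c=(d+1)/2$, we find that
$M_0$ has weak type $(p,q)$. Marcinkiewicz interpolation along this open segment
gives strong type, because $p<q$. The end $p=2$ is in the table.

For any other point in (i), choose $p_1\in[p,2]$ with $p_1>p_*'$ and
$q_1=\frac{d+1}{d-1}p_1\le q$. Then $M_0$ maps $L^{p_1}$ to
$L^{q_1}\cap L^\infty\subset L^q$. Bernstein's inequality lets us replace $p_1$
by $p$.
\end{proof}

\subsection{Removal of the \texorpdfstring{$\eps$}{epsilon}-loss}

\begin{lemma}\label{lem:removal}
Let $2\le p<q<\infty$ and $\Theta\subset(0,1]$. Suppose that for all
$a\in C_c^\infty(\R^d_+)$ and $\eps>0$,
\begin{equation}\label{eq:hyp}
 \norm{V_\theta(t)a(D)f}_{L^p(X_R)}\le C_{a,\eps}R^{\alpha+\eps}\norm f_p
 \qquad(R\ge1,\ \theta\in\Theta).
\end{equation}
Then $\norm{V_\theta(t)a(D)f}_{L^q(X_R)}\le C_{a,q}R^\alpha\norm f_p$ for the
same $a,R,\theta$.
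\end{lemma}
\begin{proof}
Write $V=V_\theta$ and $u(x,t)=V(t)a(D)f(x)$, and let $\norm f_p=1$. Derivatives
of $u$ only insert multipliers that are uniformly bounded on $L^p$. By the
Sobolev inequality on unit cubes, \eqref{eq:hyp} therefore remains true with
$\ell^p(Z)$ in place of $L^p(X_R)$, for any $Z\subset X_R$ having $O(1)$ points
in each unit cube. We use \eqref{eq:hyp} in this form.

Let $Z\subset X_R$ consist of $m$ points in distinct lattice unit cubes. We claim
that
\begin{equation}\label{eq:claim}
 \norm u_{\ell^p(Z)}\le C_\eta m^\eta R^\alpha\qquad\text{for every }\eta>0.
\end{equation}
Applied to subsets, this shows that the $k$th largest value of $|u|$ on $Z$ is
$O(k^{\eta-1/p}R^\alpha)$. Taking $\eta<1/p-1/q$ gives
$\norm u_{\ell^q(Z)}\lesssim R^\alpha$, uniformly in $Z$. The lemma follows on
choosing points where $|u|$ is almost maximal in the respective cubes.

\smallskip\noindent\emph{Step 1: sparse balls.}
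Let $C_0=2(d+1)^2$, $\ell\ge1$, and $L=m\ell^{d+1}$. Suppose that the points
$z_i=(x_i,t_i)\in Z$ are $(m\ell)^{C_0}$-separated, and put
$Z'=Z\cap\bigcup_iB(z_i,\ell)$. We prove that
\begin{equation}\label{eq:sparse}
 \norm u_{\ell^p(Z')}\le C_\eps L^{2\eps}R^\alpha .
\end{equation}
If $R\le L^2$, this is contained in \eqref{eq:hyp}. Assume $R>L^2$.

Choose $\widetilde a\in C_c^\infty(\R^d_+)$ equal to one on a $c$-neighborhood of
$\supp a$. Choose a Schwartz function $\chi$ with $\chi(0)=1$ and
$\supp\widehat\chi\subset B(0,c)$. Set
\[
 \chi_i(x)=\chi\Bigl(\frac{x-x_i}L\Bigr),\qquad
 A_if=\chi_iV(t_i)a(D)f,\qquad h_i=V(-L^2)A_if .
\]
Then $h_i=\widetilde a(D)h_i$. We first show that, for every $f$ and every
$2\le p\le\infty$,
\begin{equation}\label{eq:transfer}
 \bigl\|(\norm{h_i}_p)_i\bigr\|_{\ell^p}\lesssim(R/L^2)^\alpha\norm f_p .
\end{equation}
By interpolation it suffices to treat $p=2$ and $p=\infty$.

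For $i\ne k$, the first bound in \eqref{eq:decay} shows that the kernel of
$A_iA_k^*$ is at most a constant times
\[
 |z_i-z_k|^{-1/2}\,|\chi_i(x)|(1+|x-x_i|)^{1/2}\,|\chi_k(y)|(1+|y-x_k|)^{1/2}.
\]
Its Hilbert--Schmidt norm is $O(L^{d+1}|z_i-z_k|^{-1/2})=O(1/m)$. There are at
most $m$ indices, and $\norm{A_i}_{2\to2}\lesssim1$. By Schur's test the operator
matrix $(A_iA_k^*)$ is bounded on $\ell^2(L^2)$. This proves the case $p=2$.

For $p=\infty$, let $g_\nu=V(t_i)a_{L,\nu}(D)f$. The support of $a_{L,\nu}$ meets
those of $O((\sqrt R/L)^{d-1})$ symbols $\widetilde a_{\sqrt R,\mu}$. Apply
\eqref{eq:plate} to each $V(t_i)\widetilde a_{\sqrt R,\mu}(D)$, and with $t=0$ to
$a_{L,\nu}(D)$. This gives
\[
 \norm{g_\nu}_\infty\lesssim(R/L^2)^{(d-1)/2}\norm f_\infty .
\]
Multiplication by $\chi_i$ enlarges the Fourier support by at most $c/L$. Hence
$\sum_{|\mu-\nu|\le C}\widetilde a_{L,\mu}=1$ on the Fourier support of
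$\chi_ig_\nu$. By \eqref{eq:plate} with $t=-L^2$ and the decay of $\chi$,
\[
 |V(-L^2)(\chi_ig_\nu)(x)|\lesssim\norm{g_\nu}_\infty
 \Bigl(1+\Bigl|\frac{x-x_i}L-Lw_{L,\nu}\Bigr|\Bigr)^{-d-1}.
\]
The points $Lw_{L,\nu}$ are separated by a fixed constant, so these weights have
bounded sum in $\nu$. This completes the proof of \eqref{eq:transfer}.

Now let $(x,t)\in B(z_i,\ell)$. We have the identity
\[
 u(x,t)=V(t-t_i+L^2)\widetilde a(D)h_i(x)
 +V(t-t_i)\widetilde a(D)\bigl[(1-\chi_i)u(\cdot,t_i)\bigr](x).
\]
Here $|1-\chi_i(y)|\lesssim(\ell+|x-y|)/L$. By \eqref{eq:sup} and the second
bound in \eqref{eq:decay}, the last term is
$O(\ell^{d+1}L^{-1}R^\alpha)=O(R^\alpha/m)$. Its $\ell^p(Z')$ norm is therefore
$O(R^\alpha)$. In the first term the time is at most $2L^2$ in absolute value. By
\eqref{eq:hyp}, its $\ell^p$ norm over $Z\cap B(z_i,\ell)$ is
$O(L^{2\alpha+2\eps}\norm{h_i}_p)$. Summing $p$th powers and using
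\eqref{eq:transfer} proves \eqref{eq:sparse}.

\smallskip\noindent\emph{Step 2: covering.}
This step is Tao's covering argument~\cite{Tao}. Fix an integer $n\ge1$. Let
$\ell_0=1$, $\ell_k=2(3m\ell_{k-1})^{C_0}$, and
$N_k(z)=\#(Z\cap B(z,\ell_k))$. Put $z\in Z$ in $Z_k$ if $k$ is the least
positive integer with $N_k(z)\le m^{k/n}$. Then $Z=Z_1\cup\dots\cup Z_n$, and
$N_{k-1}\ge m^{(k-1)/n}$ on $Z_k$.

Let $Y$ be a maximal $2\ell_{k-1}$-separated subset of $Z_k$, and let $y_0\in Y$.
The balls $B(y,\ell_{k-1})$ with $y\in Y$ and $|y-y_0|<\ell_k/2$ are disjoint and
lie in $B(y_0,\ell_k)$. Counting points of $Z$, we see that there are at most
$m^{1/n}$ of them. A greedy coloring thus splits $Y$ into at most $m^{1/n}$
classes, each $\ell_k/2$-separated.

Step~1 applies to each class with $\ell=3\ell_{k-1}$, and the resulting balls
cover $Z_k$. In each application $L\le C_nm^{C_n}$. Therefore
\[
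 \norm u_{\ell^p(Z)}\le C_{n,\eps}\,m^{1/n+2\eps C_n}R^\alpha .
\]
Choosing $n$ large and then $\eps$ small gives \eqref{eq:claim}.
\end{proof}

\begin{lemma}\label{lem:uniform}
If $\LS(p_*)$ holds, then \eqref{eq:hyp} holds with $p=p_*$ and $\Theta=(0,1]$.
\end{lemma}
\begin{proof}
For $p=p_*$ we have $\alpha=1/p$. By \eqref{eq:rescale},
\[
 \norm{V_\theta(t)a(D)f}_{L^p(X_R)}
 \lesssim\theta^{2/p}(R\theta^{-2})^{\alpha+\eps}\norm f_p
 =\theta^{-2\eps}R^{\alpha+\eps}\norm f_p .
\]
This suffices when $\theta\ge\theta_0:=R^{-1/2}$. For $\theta<\theta_0$, take
$\widetilde a\in C_c^\infty(\R^d_+)$ equal to one on $\supp a$. The symbol
$b=R(\phi_\theta-\phi_{\theta_0})\widetilde a$ has uniformly bounded derivatives,
so $\norm{b(D)}_{p\to p}\lesssim1$. The expansion
\[
 V_\theta(t)a(D)f=\sum_{n\ge0}\frac{(it/R)^n}{n!}V_{\theta_0}(t)a(D)b(D)^nf
\]
reduces the estimate on $X_R$ to the case $\theta=\theta_0$.
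\end{proof}

\subsection{The range \texorpdfstring{$p>2$}{p > 2}}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
We bound $S_0:L^p\to L^q(X_R)$, and may assume that $R$ is a power of $4$. Put
\[
 \gamma=2(\alpha-\kappa)=\frac{d-1}{p'}-\frac{d+1}q .
\]

\noindent\emph{Step 1: large exponents.}
The operator $V_1(t)$ is $U(t)$ followed by a translation. After a finite angular
partition, Lemma~\ref{lem:removal} with $\Theta=\{1\}$ shows that $\LS(p)$
implies the bound $O(R^\alpha)$ for all $q>p$. By~\cite{BD}, this settles
$q>p\ge q_d$. For $2<p<q_d<q$, interpolate at fixed $q$ between $p=q_d$ and the
Strichartz estimate $\norm{S_0f}_{L^q(\R^{d+1})}\lesssim\norm f_2$. The case
$q>q_d$ is complete.

Assume $\LS(p_*)$ from now on. Interpolation with the $L^\infty$ bound from
\eqref{eq:kernel} gives $\LS(p)$ for $p\ge p_*$. It remains to treat $2<p<p_*$.

\smallskip\noindent\emph{Step 2: pairs of sectors.}
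Let $\tau_0=[0,c)^{d-1}$ with $c$ small. For a dyadic subcube $\tau$ of side
$c\theta$, let $\Pi_\tau$ be the Fourier projection to
$\{\xi_1>0,\ \xi'/\xi_1\in\tau\}$. It is a product of $2(d-1)$ half-space
projections, so it is bounded on $L^p$ uniformly in $\tau$. By a finite smooth
partition and rotations, it suffices to estimate $u=S_0\Pi_{\tau_0}f$. Write
$u_\tau=S_0\Pi_\tau f$.

For cubes of equal size, write $\tau\sim\tau'$ if they are not adjacent but their
parents are; a cube counts as adjacent to itself. At the last scale
$\theta=R^{-1/2}$, include the adjacent pairs too. As in~\cite{TVV},
\[
 u^2=\sum_{R^{-1/2}\le\theta\le1}B_\theta,\qquad
 B_\theta=\sum_{\tau\sim\tau'\text{ of side }c\theta}u_\tau u_{\tau'},
\]
where $\theta$ is dyadic. For such a pair, consider the estimate
\begin{equation}\label{eq:pair}
 \norm{S_0\Pi_\tau f\,S_0\Pi_{\tau'}g}_{L^{q/2}(X_R)}
 \lesssim\theta^{2\gamma}R^{2\alpha}\norm f_p\norm g_p .
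\end{equation}

Let $p=2$ and $q>2(d+3)/(d+1)$. For separated pairs, \eqref{eq:pair} is
Lemma~\ref{lem:wolff}. At the last scale, it follows from Bernstein's inequality:
\[
 \norm{u_\tau}_{L^q(X_R)}\lesssim R^{1/q}\theta^{(d-1)(1/2-1/q)}\norm f_2
 =\theta^\gamma\norm f_2 .
\]
Next let $p=p_*<q$. After a rotation, $\psi(|D|)\Pi_\tau f=h^\theta$, where
$\widehat h$ is supported in a fixed compact subset of $\R^d_+$. By
\eqref{eq:rescale} and Lemmas~\ref{lem:removal} and~\ref{lem:uniform},
\[
 \norm{u_\tau}_{L^q(X_R)}
 \lesssim\theta^{-(d+1)/q}(R\theta^2)^\alpha\theta^{(d-1)/p}\norm f_p
 =\theta^\gamma R^\alpha\norm f_p ,
\]
and \eqref{eq:pair} follows again. Bilinear interpolation now gives
\eqref{eq:pair} for $(1/p,1/q)$ in the open quadrilateral with vertices
\[
 \Bigl(\frac1{p_*},\frac1{p_*}\Bigr),\quad
 \Bigl(\frac12,\frac{d+1}{2(d+3)}\Bigr),\quad
 \Bigl(\frac12,0\Bigr),\quad\Bigl(\frac1{p_*},0\Bigr).
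\]
Since $\frac{d+1}{2(d+3)}>\frac1{q_d}$, this region contains the open segment
$\Sigma$ from $(1/p_*,1/p_*)$ to $(1/2,1/q_d)$. On $\Sigma$ we have $\gamma=0$.

\smallskip\noindent\emph{Step 3: summation over sectors.}
Near any point of $\Sigma$ we have $q>p$ and $1/p+1/q>1/2$. Thus
$w=\min\{q/2,(q/2)'\}$ satisfies $2w\ge p$. At a fixed scale, choose smooth
symbols $m_\tau$ equal to one on $\{1/8\le\xi_1\le8,\ \xi'/\xi_1\in10\tau\}$,
with boundedly overlapping supports and kernels bounded in $L^1$. Then
\[
 \sum_\tau\norm{m_\tau(D)f}_p^p\lesssim\norm f_p^p,\qquad
 \Bigl\|\sum_\tau m_\tau(D)F_\tau\Bigr\|_{L^{q/2}(X_R)}
 \lesssim\Bigl(\sum_\tau\norm{F_\tau}_{L^{q/2}(X_R)}^w\Bigr)^{1/w}.
\]
Both bounds follow by interpolating Plancherel's theorem with the trivial $L^1$
and $L^\infty$ estimates.

The function $u_\tau$ is unchanged if $f$ is replaced by $m_\tau(D)f$. Also
$u_\tau u_{\tau'}=m_\tau(D)(u_\tau u_{\tau'})$ for $\tau\sim\tau'$, and each cube
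has $O(1)$ partners. Hence, near $\Sigma$,
\[
 \norm{B_\theta}_{L^{q/2}(X_R)}
 \lesssim\theta^{2\gamma}R^{2\alpha}
 \Bigl(\sum_\tau\norm{m_\tau(D)f}_p^{2w}\Bigr)^{1/w}
 \lesssim\theta^{2\gamma}R^{2\alpha}\norm f_p^2 .
\]
Fix a point of $\Sigma$ and vary $q$. Lemma~\ref{lem:bourgain}, applied to
$F_k=|B_{2^{-k}}|^{1/2}$ with $c=d+1$, gives
$\norm u_{L^{q,\infty}(X_R)}\lesssim R^\alpha\norm f_p$. Since $p<q$ and $\alpha$
is affine in $1/p$, real interpolation along $\Sigma$ gives strong type with the
same power of $R$.

Finally, let $2<p<p_*$ and $q>p$. If $\gamma>0$, interpolate at fixed $p$ between
$\Sigma$ and \eqref{eq:sup} with $\theta=1$. The bound is $O(R^\alpha)$. If
$\gamma<0$, the point lies between a point of $\Sigma$ and $(1/2,1/2)$, where the
norm is $O(R^{1/2})$. At both ends the exponent equals $\kappa$, so the bound is
$O(R^\kappa)$.
\end{proof}

By the Sobolev inequality in $t$, the same hypotheses give
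\begin{equation}\label{eq:large}
 \norm{M_0^R}_{p\to q}\lesssim R^{\max\{\alpha,\kappa\}}\qquad(R\ge1).
\end{equation}

\section{Frequency summation and the maximal estimates}\label{sec:sum}
\subsection{Lebesgue bounds}
Put $s_c=\sigma+\max\{0,\alpha,\kappa\}$.

\begin{lemma}\label{lem:ellq}
Let $p,q$ satisfy the hypotheses of Theorem~\ref{thm:local}, and suppose that
$\beta<\max\{0,\alpha,\kappa\}$. Then $q>2$ and
\begin{equation}\label{eq:ellq-local}
 \Bigl\|\sum_{j\ge0}M_j^1f_j\Bigr\|_q
 \lesssim\Bigl(\sum_{j\ge0}2^{js_cq}\norm{f_j}_p^q\Bigr)^{1/q}.
\end{equation}
If in addition $p\le2$ and $\kappa\le0$, then
\begin{equation}\label{eq:ellq-global}
 \Bigl\|\sum_{j\in\Z}M_jf_j\Bigr\|_q
 \lesssim\Bigl(\sum_{j\in\Z}2^{j\sigma q}\norm{f_j}_p^q\Bigr)^{1/q}.
\end{equation}
\end{lemma}
\begin{proof}
If $p<q\le2$, then $\beta>\max\{0,\alpha,\kappa\}$. Thus $q>2$. By
\eqref{eq:scale}, Proposition~\ref{prop:small}, and \eqref{eq:large},
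\begin{equation}\label{eq:single}
 \norm{M_j^1}_{p\to q}\lesssim2^{js_c}\qquad(j\ge0)
\end{equation}
for all the exponents under consideration. In view of Lemma~\ref{lem:sum}, it is
enough to find $\delta>0$ such that
\begin{equation}\label{eq:gain}
 \norm{M_j^1f\,M_k^1g}_{q/2}
 \lesssim2^{-\delta|j-k|}2^{(j+k)s_c}\norm f_p\norm g_p .
\end{equation}

Suppose first that $\kappa\ne\max\{0,\alpha\}$. For fixed $p$, the exponent $s_c$
is then locally affine in $1/q$, with slope $-d$ or $-(d-1)/2$. Let
$1/q_\pm=1/q\pm\eta$ with $\eta>0$ small. Estimate the factor of higher frequency
in $L^{q_+}$ and the other in $L^{q_-}$. Then \eqref{eq:single} gives
\eqref{eq:gain}.

The remaining points form two segments. They run from $(1/2,1/q_d)$ to
$(1/p_*',1/p_*)$ and to $(1/p_*,1/p_*)$, with these last two points excluded. On
each segment $s_c$ is affine, and \eqref{eq:single} gives \eqref{eq:gain} with
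$\delta=0$. At $(1/2,1/q_d)$, Proposition~\ref{prop:product} and
Lemma~\ref{lem:dominate} give it with $\delta>0$. Every other point lies strictly
between this vertex and a further point of the same segment. Bilinear
interpolation therefore gives some $\delta>0$ there.

If $p\le2$ and $\kappa\le0$, then $s_c=\sigma$. By
Proposition~\ref{prop:small}(i), \eqref{eq:single} holds for $M_j$ and all
$j\in\Z$. The argument above uses only exponents in this range, so it also proves
\eqref{eq:ellq-global}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:global} and~\ref{thm:local}]
The conditions of Theorem~\ref{thm:global} say that $s=\sigma$, $p\le2$,
$\beta<0$, and $\kappa\le0$. Use \eqref{eq:ellq-global} with $f_j=P_jf$. Since
$q>\max\{p,2\}$, the estimate follows from \eqref{eq:LP}.

In Theorem~\ref{thm:local} we have $s\ge\sigma>0$. By \eqref{eq:kernel} and
\eqref{eq:scale}, $\norm{M_j^1P_jf}_q\lesssim2^{j\sigma}\norm f_p$ for $j<0$, and
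these terms are summable. For $j\ge0$, use \eqref{eq:ellq-local} and
\eqref{eq:LP} if $\beta<\max\{0,\alpha,\kappa\}$. Otherwise $\beta\ge\kappa$,
which forces $p<2$. Proposition~\ref{prop:small}(iii) then gives
$\norm{M_j^1}_{p\to q}\lesssim(1+j)2^{j(\sigma+\beta)}$, and the triangle
inequality suffices because $s>\sigma+\beta$.
\end{proof}

\subsection{The Lorentz bound for \texorpdfstring{$L^2$}{L2} data}

\begin{lemma}\label{lem:lorentz}
For $\rho=2$ and for $\rho=q_d$,
\[
 \Bigl\|\sum_j2^{-js_d}G_jf_j\Bigr\|_{L^{q_d,\rho}}
 \lesssim\Bigl(\sum_j\norm{f_j}_2^\rho\Bigr)^{1/\rho}.
\]
\end{lemma}
\begin{proof}
Write $q=q_d$ and $s=s_d$. The case $\rho=q$ follows from
Proposition~\ref{prop:product} and Lemma~\ref{lem:sum}. For $\rho=2$, let
$\HH=L^2([1/4,4])$ and define
\[
 T_jf(x,\lambda)=2^{j(1-s)}E_{2^j\lambda}f(x),
 \qquad\text{so that}\qquad \norm{T_jf(x,\cdot)}_\HH=2^{-js}G_jf(x).
\]
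In polar coordinates one finds that $T_0^*g$ has Fourier transform
$\mathbf 1_{[1/4,4]}(|\xi|)\widehat g(\xi,|\xi|)$, where $g$ is transformed in
$x$ only. Thus $T_0T_0^*g(\cdot,\lambda)=E_\lambda[g(\cdot,\lambda)]$.

The operator $E_\lambda$ is convolution with
$(2\pi)^{-d}\lambda^{d-1}\mathcal E1(\lambda\,\cdot)$. Let $a,b$ be as in
Lemma~\ref{lem:offdiag}. Since $a<2<b$, Minkowski's inequality gives
\[
 \norm{T_0T_0^*g}_{L^b_xL^2_\lambda}\le\norm{T_0T_0^*g}_{L^2_\lambda L^b_x}
 \lesssim\norm g_{L^2_\lambda L^a_x}\le\norm g_{L^a_xL^2_\lambda}.
\]
With $D_jg=g(2^j\cdot)$ we have $T_jT_j^*=2^{-2js}D_jT_0T_0^*D_{-j}$. As
$d/a-d/b=2s$, it follows that
\begin{equation}\label{eq:TT}
 \norm{T_jT_j^*}_{L^a(\HH)\to L^b(\HH)}\lesssim1\qquad\text{uniformly in }j.
\end{equation}

Let $F=\sum_j\norm{T_jf_j}_\HH$ be a finite sum. For $v\in\Z$, choose a set
$\Omega_v$ of measure $2^v$ on which $F\ge F^*(2^v)$. With $0/0=0$, set
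\[
 g_{j,v}=2^{-v/q'}\mathbf 1_{\Omega_v}\frac{T_jf_j}{\norm{T_jf_j}_\HH},
 \qquad h_{j,v}=T_j^*g_{j,v}.
\]
Regard $\mathbf f=(f_j)_j$ and $\mathbf h_v=(h_{j,v})_j$ as vectors in
$\ell^2(L^2)$. Then
\begin{equation}\label{eq:level}
 2^{v/q}F^*(2^v)\le2^{-v/q'}\int_{\Omega_v}F=\langle\mathbf f,\mathbf h_v\rangle .
\end{equation}

Since $\sup_j\norm{g_{j,v}}_\HH$ has $L^{q'}$ norm at most one, the dual of the
case $\rho=q$ gives
\[
 \sum_j\norm{h_{j,v}}_2^{q'}\lesssim1 .
\]
On the other hand, \eqref{eq:TT} gives
\[
 |\langle h_{j,v},h_{j,w}\rangle|
 \lesssim\norm{g_{j,v}}_{L^a(\HH)}\norm{g_{j,w}}_{L^{b'}(\HH)}\le2^{\eta(v-w)}.
\]
Both signs of $\eta$ are allowed, so this inner product is
$O(2^{-\eta_0|v-w|})$ for some $\eta_0>0$. Take a geometric mean of this bound
and the Cauchy--Schwarz bound:
\[
 |\langle\mathbf h_v,\mathbf h_w\rangle|
 \lesssim2^{-\eta_0(1-q'/2)|v-w|}
 \sum_j\bigl(\norm{h_{j,v}}_2\norm{h_{j,w}}_2\bigr)^{q'/2}
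 \lesssim2^{-\eta_0(1-q'/2)|v-w|}.
\]
Because $q'<2$, the Gram matrix of $(\mathbf h_v)$ is bounded on $\ell^2$. Hence
$\sum_v|\langle\mathbf f,\mathbf h_v\rangle|^2\lesssim\sum_j\norm{f_j}_2^2$, and
\eqref{eq:level} finishes the proof.
\end{proof}

\subsection{The critical segment}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:critical}]
The Besov and Lorentz spaces increase with $\rho$ and $r$. It is therefore enough
to take $r=\rho\in[p,q]$. We prove that
\begin{equation}\label{eq:sequence}
 \Bigl\|\sum_jM_jf_j\Bigr\|_{L^{q,\rho}}
 \lesssim\bigl\|(2^{j\sigma}f_j)_j\bigr\|_{\ell^\rho(L^p)},
\end{equation}
with the larger operators $G_j$ in place of $M_j$ when $p=2$. Taking $f_j=P_jf$
and using Lemma~\ref{lem:dominate} then gives all the stated bounds.

If $1/\rho=(1-\vartheta)/p+\vartheta/q$, then by \cite[Chapter~5]{BL},
\[
 (\ell^p(L^p),\ell^q(L^p))_{\vartheta,\rho}=\ell^\rho(L^p),\qquad
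 (L^{q,p},L^{q,q})_{\vartheta,\rho}=L^{q,\rho}.
\]
Only $\rho=p$ and $\rho=q$ remain. For $p=2$, these are Lemma~\ref{lem:lorentz}.
For $p<2$, the case $\rho=q$ is \eqref{eq:ellq-global}.

For $\rho=p<2$, observe that $\sigma p=2d/(d+1)$ is constant along the segment.
The right side of \eqref{eq:sequence} is thus the $L^p(\mu)$ norm of
$(x,j)\mapsto f_j(x)$, where $\mu$ equals $2^{2dj/(d+1)}\dd x$ on
$\R^d\times\{j\}$. This measure does not depend on $p$. By
\eqref{eq:ellq-global} and $\ell^p\subset\ell^q$, the sublinear map
$(f_j)\mapsto\sum_jM_jf_j$ is bounded from $L^p(\mu)$ to $L^q$ at every point of
the segment. Real interpolation between points on either side of the given one
yields $L^p(\mu)\to L^{q,p}$.
\end{proof}

\appendix
\section{Necessity of the conditions}\label{app:sharp}

\subsection{Focusing and Knapp examples}
For $R\ge2$, let $N(R)$ be the best constant in
$\norm{\M_{(0,R)}f}_q\le N(R)\norm f_p$ over Schwartz functions with Fourier
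support in $\{1/4\le|\xi|\le4\}$. Letting $t\to0$ gives $N(R)\gtrsim1$. For
$f=K_{-R/2}$ we have $U(R/2)f=K_0$, while $\norm f_p\lesssim R^{-\alpha}$ by
\eqref{eq:kernel}. Hence $N(R)\gtrsim R^\alpha$.

Fix $g$ with $g(0)=1$ and $\widehat g\in C_c^\infty(B(e_1,1/10))$. Use
\eqref{eq:rescale} with $t=-x_1$. For a small $c>0$, we obtain
\begin{equation}\label{eq:knapp}
 |U(-x_1)g^\theta(x)|\ge\tfrac12\qquad\text{if }
 -c\theta^{-2}<x_1<0,\quad|x'|<c\theta^{-1}.
\end{equation}
This set has measure comparable to $\theta^{-d-1}$, and
$\norm{g^\theta}_p\sim\theta^{-(d-1)/p}$. The choice $\theta=R^{-1/2}$ gives
$N(R)\gtrsim R^\kappa$.

Testing \eqref{eq:local} on $f(R\,\cdot)$ gives $N(R)\lesssim R^{s-\sigma}$.
Therefore $s\ge\sigma+\max\{0,\alpha,\kappa\}$. The estimate in
Theorem~\ref{thm:global} forces $s=\sigma$ by scaling, and it implies
$N(R)\lesssim1$. Thus it requires $\alpha\le0$ and $\kappa\le0$.

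\subsection{The strict inequality}
The following is a version of Stein's example~\cite{St}. Let
$\widehat{\psi_j}(\xi)=\psi(2^{-j}|\xi|)$. Recall that
\[
 \mathcal E1(x)=|x|^{-(d-1)/2}\bigl(c_1e^{i|x|}+\overline{c_1}e^{-i|x|}\bigr)
 +O(|x|^{-(d+1)/2}),\qquad c_1\ne0 .
\]
Insert this in the polar formula for $U(|x|)\psi_j(x)$, and integrate by parts in
the term that still oscillates. For $1/2<|x|<1$,
\[
 2^{-j(d+1)/2}U(|x|)\psi_j(x)=c_2|x|^{-(d-1)/2}+O(2^{-j}),
\]
with $c_2\ne0$ independent of $j$. For large $n$, the function
$f=\sum_{j=n}^{2n}2^{-j(d+1)/2}\psi_j$ thus satisfies
$\norm{\M_{(0,1)}f}_q\gtrsim n$.

If $s\le\sigma+\beta=\frac dp-\frac{d-1}2$, then \eqref{eq:LP} gives
\[
 \norm{(1-\Delta)^{s/2}f}_p\sim\norm{|D|^sf}_p\lesssim n^{1/\min\{p,2\}}.
\]
Since $p>1$, both the local and the global estimate require $s>\sigma+\beta$. In
the global case this means $q>p_*$. Theorems~\ref{thm:global}
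and~\ref{thm:local} are proved.

\subsection{The Besov and Lorentz indices}
Let $\kappa=0$. For $j\in\Z$ and $0<\theta\le1$, put
\[
 v=2^{-jd}\theta^{-d-1},\qquad g_{j,\theta}(x)=v^{-1/q}g^\theta(2^jx).
\]
This function has frequency comparable to $2^j$, and
$2^{j\sigma}\norm{g_{j,\theta}}_p\sim1$. By \eqref{eq:knapp}, its maximal
function over a bounded time interval is at least $v^{-1/q}/2$ on a bounded set
of measure comparable to $v$.

Let $f=\sum_{i=1}^ng_{j_i,\theta_i}(\cdot-y_i)$. Each wave tends to zero at
spatial infinity, uniformly for bounded times. If the $y_i$ are far enough apart,
then $\M_\R f\ge v_i^{-1/q}/4$ on disjoint sets of measure comparable to $v_i$,
and $\norm f_p^p\lesssim\sum_i\norm{g_{j_i,\theta_i}}_p^p$. Three choices of
parameters give the following bounds:
\[
 \begin{array}{ccc|cc|c}
 j_i&\theta_i&v_i&\norm f_{\dot B^\sigma_{p,\rho}}&\norm{\M_\R f}_{L^{q,r}}
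 &\text{condition}\\ \hline
 0&2^{-i}&2^{(d+1)i}&\lesssim n^{1/p}&\gtrsim n^{1/r}&r\ge p\\
 i&1&2^{-di}&\lesssim n^{1/\rho}&\gtrsim n^{1/r}&r\ge\rho\\
 (d+1)i&2^{-di}&1&\lesssim n^{1/\rho}&\gtrsim n^{1/q}&\rho\le q
 \end{array}
\]
Letting $n\to\infty$ shows that \eqref{eq:critical} forces each condition in the
last column. This completes the proof of Theorem~\ref{thm:critical}.

\end{document}
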